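\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\smat}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PSL}{PSL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of the Selberg trace formula]{A short proof of the Selberg trace formula for cofinite Kleinian groups with unitary representations}
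\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Friedman's trace formula for a cofinite Kleinian group and a finite-dimensional unitary representation, with any number of cusps. The proof does not use the continuation of the Eisenstein series, the spectral decomposition theorem, or the Maa\ss--Selberg relations. The scattering matrix and the spectral side are both read off from one finite matrix. As an application we show that the Selberg zeta-function is always meromorphic. This proves a conjecture of Friedman, and corrects his statement that the zeta-function of $\PSL(2,\ZZ[e^{2\pi i/3}])$ is ramified.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Selberg's trace formula \cite{Sel} has been worked out for cofinite Fuchsian groups with unitary representations (\cite{Ven}, \cite{Hej}), and by Elstrodt, Grunewald and Mennicke \cite{EGM} for cofinite Kleinian groups with the trivial representation. Friedman (\cite{Fri}, with details in \cite{Thesis}) obtained it for cofinite Kleinian groups and all finite-dimensional unitary representations. Our purpose is to reach his theorem by a shorter route.

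Most of the work in that proof lies on the spectral side. One continues the Eisenstein series, proves that they span the continuous spectrum, expands the automorphic kernel pointwise, and integrates the expansion using the Maa\ss--Selberg relations. We omit all four steps. Let $\Pi$ be the projection that deletes the constant term of a function high in the cusps. On the range of $\Pi$ the Dirichlet form has discrete spectrum. Its resolvent differs from the compressed resolvent of the Laplacian by an operator of finite rank, whose trace involves only a finite matrix $X(s)$. Up to a scalar factor, the scattering matrix is $X(s)^{-1}X(-s)$. Stieltjes inversion now gives the spectral side, together with the estimates needed for its convergence. Residual eigenvalues, embedded eigenvalues and regular representations need no separate theory.

The geometric side is classical, and we follow \cite{Sel} and \cite{EGM}. It is shortened by starting with kernels of compact support, which makes every non-parabolic orbital integral exact, and by a translation argument for the twisted lattice sums.

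The tools have a history. Cutting off the constant term is due to Lax and Phillips \cite{LP}, who also treated the trace formula by the wave equation. Colin de Verdi\`ere \cite{CdV} used the cut-off to continue Eisenstein series. The matrix $M(s)$ from which we build $X(s)$ is an $R$-matrix in the sense of Wigner and Eisenbud \cite{WE}, and our resolvent identity is a case of Krein's formula. Behrndt, Malamud and Neidhardt \cite{BMN} express scattering matrices and spectral shift functions through such matrices in an abstract setting. For surfaces with cusps, Levitin and Strohmaier \cite{LS} have a formula much like our Proposition~\ref{P:scat}. Krein's theory was applied to trace formulas by Venkov, Kalinin and Faddeev \cite{VKF} and by M\"uller \cite{Mul}. What we add is a derivation of the whole spectral side from the finite-rank identity and an elementary eigenvalue count.

We fix some notation. Hyperbolic space is $\HH=\{(z,r):z\in\CC,\ r>0\}$. Its volume element is $dv=r^{-3}d^2z\,dr$, where $d^2z$ is Euclidean area, and its distance is given by
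$$\cosh d\big((z,r),(z',r')\big)=\frac{|z-z'|^2+r^2+r'^2}{2rr'}.$$
Let $\Gamma\subset\PSL(2,\CC)$ be discrete, with a fundamental domain $\F$ of finite volume. Let $\chi$ be a unitary representation of $\Gamma$ in a finite-dimensional space $V$. A function $f:\HH\to V$ is \emph{automorphic} if $f(\gamma P)=\chi(\gamma)f(P)$ for $\gamma\in\Gamma$. The automorphic functions that are square integrable over $\F$ form a Hilbert space $\hil$. Those whose gradient is also square integrable form the subspace $\hil^1$. The Laplacian $\Delta\geq0$ is the self-adjoint operator of the form
$$D(f,\tilde f)=\int_\F\ip{\nabla f}{\nabla\tilde f}\,dv,\qquad f,\tilde f\in\hil^1.$$
We write $D(f)=D(f,f)$. We let $\{e_m\}$ be a maximal orthonormal system of eigenfunctions of $\Delta$, with eigenvalues $\lambda_m$.

In \S\ref{S:scat} we construct the scattering matrix. The trace formula is stated in \S\ref{S:stf} (Theorem~\ref{T:main}) and proved in \S\S\ref{S:stf}--\ref{S:par}. Apart from textbook analysis, the proof quotes only the geometric facts (G1)--(G3) below. In \S\ref{S:zeta} we give an application.

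\begin{thm*}
For every $\Gamma$ and $\chi$, the Selberg zeta-function $Z(s,\Gamma,\chi)$ is meromorphic on $\CC$.
\end{thm*}

The ramification points found in \cite{Fri} come from a sign error; see Remark~\ref{R:sign}.

\section{The Scattering Matrix}\label{S:scat}

We use the following facts about cofinite groups (see \cite[\S\S2.1, 2.3, 5.2]{EGM}). Hyperbolic elements are counted as loxodromic. A loxodromic element $T$ has eigenvalues $a(T)^{\pm1}$ with $|a(T)|>1$, and its norm is $N(T)=|a(T)|^2$.

\begin{itemize}
\item[(G1)] The parabolic fixed points, or \emph{cusps}, form finitely many orbits. Choose representatives $\zeta_\alpha=B_\alpha^{-1}\infty$, $1\le\alpha\le\kappa$, with stabilizers $\Gamma_\alpha$. In the coordinates $(z,r)=B_\alpha P$, an element $\gamma\in\Gamma_\alpha$ acts by $(z,r)\mapsto(\omega(\gamma)z+b(\gamma),r)$, where $\omega$ is a character of finite order $m_\alpha$. The kernel $\Gamma'_\alpha$ of $\omega$ is the group of translations by a lattice $\Lambda_\alpha$, of covolume $|\Lambda_\alpha|$.

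\item[(G2)] Call $\gamma B_\alpha^{-1}\{r>A\}$ the \emph{horoball of height $A$} at $\gamma\zeta_\alpha$. There is $Y\geq1$ such that, for $A\ge Y$, these horoballs are pairwise disjoint and the complement $\HH_A$ of their union is compact modulo $\Gamma$.

\item[(G3)] There are finitely many elliptic conjugacy classes. If one end of the axis of an elliptic element is a cusp then so is the other, and the element is called \emph{cuspidal}. If $T$ is loxodromic or non-cuspidal elliptic, its centralizer $\mC(T)$ contains a loxodromic element $T_0$ of least norm. The index of $\langle T_0\rangle$ in $\mC(T)$ is the order of a maximal finite subgroup $\E(T)$ of $\mC(T)$.
\end{itemize}

Put $\F_A=\F\cap\HH_A$, and let $\Theta_A$ be multiplication by the indicator function of $\HH_A$. The disjointness in (G2) has the following consequence:
\begin{equation}\label{E:thin}
\text{if $P$ is in the horoball of height $Ye^x$ at $\zeta$ and $d(P,\gamma P)\le x$, then $\gamma\zeta=\zeta$.}
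\end{equation}

\subsection*{Point-Pair Invariants}
Let $\T$ be the algebra of functions $h$ of the form $h(1+t^2)=\int_\RR g(x)e^{itx}dx$, with $g\in C_c^\infty(\RR)$ even. For such $h$ set
\begin{equation}\label{E:k}
k(\cosh x)=-\frac{g'(x)}{2\pi\sinh x},\qquad K(P,Q)=\sum_{\gamma\in\Gamma}\chi(\gamma)\,k(\cosh d(P,\gamma Q)).
\end{equation}

\begin{lem}\label{L:kernel}
For $h\in\T$, the operator $h(\Delta)$ has kernel $K$.
\end{lem}

\begin{proof}
Both operators are bounded, so it is enough to apply them to a smooth $f$ of compact support modulo $\Gamma$. Let $f_x(P)$ be the mean of $f$ over the sphere of radius $x$ about $P$, and put $U(x)=\sinh x\cdot f_x$. Darboux's equation $(\partial_x^2+2\coth x\,\partial_x)f_x=-\Delta f_x$ says that $U''=(1-\Delta)U$. Also $U(0)=0$ and $U'(0)=f$. Hence $U(x)=(\Delta-1)^{-1/2}\sin(x\sqrt{\Delta-1})f$. Since $h(1+t^2)=-2\int_0^\infty g'(x)\,t^{-1}\sin(tx)\,dx$, we get
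$$h(\Delta)f(P)=-2\int_0^\infty g'(x)\sinh x\,f_x(P)\,dx=\int_{\HH}k(\cosh d(P,Q))f(Q)\,dv(Q).$$
Folding the last integral onto $\F$ proves the lemma.
\end{proof}

\subsection*{The Cut-Off}
The restriction of $\chi$ to $\Gamma'_\alpha\cong\Lambda_\alpha$ is a sum of characters $\psi_{j\alpha}$, $1\le j\le\dim V$. We number them so that exactly the first $l_\alpha$ are trivial. Let $V_\alpha$ be the space of vectors fixed by $\chi(\Gamma_\alpha)$, and put
$$W=\bigoplus_\alpha V_\alpha,\qquad |v|^2=\sum_\alpha\frac{|\Lambda_\alpha|}{m_\alpha}|v_\alpha|^2.$$
We allow $W=0$, in which case traces on $W$ are $0$ and determinants are $1$.

In the coordinates at $\zeta_\alpha$, an automorphic function $f$ has a Fourier series in $z$. Its frequencies lie in finitely many translates of the dual lattice. The coefficient of frequency zero is the \emph{constant term}. It is unaffected by Euclidean motions of $z$, so it lies in $V_\alpha$. We write it as $r\,w_\alpha(\log r)$, and so attach to $f$ a $W$-valued function $w(u)$, $u>\log Y$. Under this correspondence $\Delta$ becomes $1-d^2/du^2$. The non-zero frequencies are bounded away from zero, so at each height
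\begin{equation}\label{E:gap}
\int_{\CC/\Lambda_\alpha}|f-rw_\alpha|^2\,d^2z\le C\int_{\CC/\Lambda_\alpha}|\nabla_zf|^2\,d^2z\le Cr^{-2}\int_{\CC/\Lambda_\alpha}|\nabla f|^2\,d^2z.
\end{equation}

Fix $A>Y$ and put $a=\log A$. Let $\Pi=\Pi_A$ subtract the constant term inside the horoballs of height $A$. It is an orthogonal projection of $\hil$. By orthogonality of the Fourier modes,
\begin{equation}\label{E:split}
\begin{aligned}
\ip{f}{\tilde f}&=\ip{\Pi f}{\Pi\tilde f}+\int_a^\infty\ip{w}{\tilde w}\,du,\\
D(f,\tilde f)&=D(\Pi f,\Pi\tilde f)+\int_a^\infty\ip{w'+w}{\tilde w'+\tilde w}\,du.
\end{aligned}
\end{equation}
Here the gradient of $\Pi f$ is taken away from the horospheres $r=A$.

For $F=\Pi f\in\Pi\hil^1$ put $\beta F=w(a)$. By the Sobolev inequality on the interval $(\log Y,a)$, the map $\beta:\Pi\hil^1\to W$ is well defined and bounded for the norm $(D(F)+\|F\|^2)^{1/2}$. Conversely, $F$ lifts to an element of $\hil^1$ when we supply any $w\in H^1((a,\infty),W)$ with $w(a)=\beta F$. The choice $w=e^{a-u}\beta F$ is a bounded lift, so $D$ is a closed form on $\Pi\hil$ with domain $\Pi\hil^1$. It also shows that $\ker\beta\subset\hil^1$.

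\begin{lem}\label{L:count}
The space $\Pi\hil$ has an orthonormal basis of functions $F_j\in\Pi\hil^1$ such that $D(F,F_j)=\nu_j\ip{F}{F_j}$ for all $F\in\Pi\hil^1$. The numbers $\nu_j\geq0$ satisfy $\#\{j:\nu_j\le\lambda\}=O(\lambda^{3/2})$ for $\lambda\geq1$.
\end{lem}

\begin{proof}
Let $U$ be a subspace of $\ker\beta$ on which $D(F)\le\lambda\|F\|^2$. As $\ker\beta$ has finite codimension, the spectral theorem reduces the lemma to the bound $\dim U=O(\lambda^{3/2})$.

Fix an even $g_1\in C_c^\infty(-1,1)$ of integral $1$. For $0<\eps\le1/A$, let $h_\eps,k_\eps,K_\eps$ correspond to $\eps^{-1}g_1(x/\eps)$. We have $|1-h_\eps(1+t^2)|\le C\eps|t|$ for $t^2\ge-1$. Together with \eqref{E:gap}, this gives
$$\|F-h_\eps(\Delta)F\|+\|F-\Theta_{1/\eps}F\|\le C\eps\sqrt\lambda\,\|F\|,\qquad F\in U.$$
Take $\eps=c\lambda^{-1/2}$ with $c$ small. Then $\|\Theta_{1/\eps}h_\eps(\Delta)F\|\ge\frac12\|F\|$ on $U$, and so
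$$\dim U\le4\|\Theta_{1/\eps}h_\eps(\Delta)\|_{HS}^2=4\int_{\F_{1/\eps}}\int_\F|K_\eps(P,Q)|^2\,dv(Q)\,dv(P).$$

For $P\in\HH_{1/\eps}$, the number of $\gamma$ with $d(P,\gamma P)\le2\eps$ is bounded independently of $P$ and $\eps$. On $\HH_{Ye^2}$ this follows from compactness. Elsewhere $\gamma$ fixes the cusp by \eqref{E:thin}, and it moves $z$ by at most $2r\sinh\eps\le3$. Therefore the sum defining $K_\eps(P,Q)$ has a bounded number of non-zero terms. By Cauchy's inequality, the inner integral is at most $C\int_{\HH}|k_\eps|^2dv$. This is $O(\eps^{-3})$, because $k_\eps=O(\eps^{-3})$ is supported in a ball of radius $\eps$. Since $\F$ has finite volume, we are done.
\end{proof}

Put $b_j=\beta F_j$ and $d_j=d_j(s)=\nu_j-1+s^2$. Define operators on $W$ by
\begin{equation}\label{E:M}
M(s)v=\sum_j\frac{\ip{v}{b_j}\,b_j}{d_j(s)},\qquad X(s)=I+(s-1)M(s).
\end{equation}
Bessel's inequality, applied to the coordinates of $\beta$, gives $\sum|b_j|^2/(1+\nu_j)<\infty$. So $M$ is even and meromorphic on $\CC$. For real $s>1$ we have $X(s)\ge I$. Hence $X^{-1}$ is meromorphic too.

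\begin{lem}\label{L:green}
Let $\Re s>1$ and $p\in\Pi\hil$. Suppose that $f$ is automorphic and locally of class $H^1$, that $\Pi f\in\Pi\hil^1$, and that $(\Delta-1+s^2)f=p$ weakly. Then $w''=s^2w$ on $(a,\infty)$, and with $y=w'(a+)+w(a)$,
\begin{equation}\label{E:green}
d_j\ip{\Pi f}{F_j}=\ip{p}{F_j}+\ip{y}{b_j},\qquad w(a)=\sum_j\frac{\ip{p}{F_j}}{d_j}\,b_j+M(s)y.
\end{equation}
\end{lem}

\begin{proof}
The equation for $w$ holds because $p$ has no constant term above height $A$. Lift $F_j$ to $\tilde f\in\hil^1$ with $\tilde w=0$ for large $u$. Then
$$D(f,\tilde f)+(s^2-1)\ip{f}{\tilde f}=\ip{p}{F_j},$$
where in the cusps we integrate over $z$ first. To see this, multiply $\tilde f$ by a cut-off function of $u$ and let the cut-off recede. The constant term of $f$ may be large, but it meets only $\tilde w$. By \eqref{E:split}, the left side equals
$$d_j\ip{\Pi f}{F_j}+\int_a^\infty\frac{d}{du}\ip{w'+w}{\tilde w}\,du=d_j\ip{\Pi f}{F_j}-\ip{y}{b_j}.$$
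This is the first formula. For the second, apply $\beta$ to the series $\Pi f=\sum\ip{\Pi f}{F_j}F_j$, which converges in $\Pi\hil^1$.
\end{proof}

\subsection*{The Constant Term of the Eisenstein Series}
We need the Eisenstein series only where they converge, in order to identify the scattering matrix. For $v\in W$ and $\Re s>1$ let
$$E(P)=\sum_\alpha\sum_{\gamma\in\Gamma_\alpha\backslash\Gamma}r(B_\alpha\gamma P)^{1+s}\chi(\gamma)^{-1}v_\alpha.$$
There is one term for each horoball of height $Y$. If that horoball is at distance $x>0$ from $P$, then $r(B_\alpha\gamma P)=Ye^{-x}$. The horoballs within distance $x$ of $P$ contain disjoint unit balls lying within distance $x+2$ of $P$. So there are $O(e^{2x})$ of them, uniformly in $P$.

Hence the series converges locally uniformly, and $(\Delta-1+s^2)E=0$. Moreover $E$ and $\nabla E$ are bounded, except for the term $r^{1+s}v_\alpha$ of a horoball containing $P$. It follows that $\Pi E\in\Pi\hil^1$, and that the function $w$ attached to $E$ has the form
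\begin{equation}\label{E:defS}
w(u)=e^{su}v+e^{-su}\smat(s)v.
\end{equation}
This is the usual definition of the \emph{scattering matrix} $\smat(s)$. We put $\phi=\det\smat$.

\begin{prop}\label{P:scat}
We have
\begin{equation}\label{E:S}
\smat(s)=-A^{2s}X(s)^{-1}X(-s).
\end{equation}
Consequently $\smat$ is meromorphic on $\CC$, it satisfies $\smat(s)\smat(-s)=I$, and it is holomorphic and unitary at every point of $i\RR$.
\end{prop}

\begin{proof}
Write $S=A^{-2s}\smat(s)$. Apply \eqref{E:green} to $f=E$ and $p=0$. By \eqref{E:defS} it reads
$$I+S=M(s)\big((1+s)I+(1-s)S\big),$$
that is, $X(s)S=-X(-s)$. This gives \eqref{E:S}, the continuation, and the functional equation. For real $t$ the matrix $M(it)$ is self-adjoint, so $X(it)$ is normal with adjoint $X(-it)$. Thus $\smat(it)$ is unitary outside a discrete set of $t$. Being bounded on $i\RR$, it has no poles there.
\end{proof}

\section{The Selberg Trace Formula}\label{S:stf}

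\begin{thm}\label{T:main}
Let $\Gamma$ be a cofinite Kleinian group and $\chi$ a finite-dimensional unitary representation of $\Gamma$. Suppose that, for some $\delta,\eps>0$, the function $t\mapsto h(1+t^2)$ is holomorphic and $O((1+|t|)^{-3-\eps})$ in the strip $|\Im t|<1+\delta$. Put $g(x)=\frac1{2\pi}\int_\RR h(1+t^2)e^{-itx}dt$. Then
\begin{align*}
\sum_mh(\lambda_m)={}&\frac{\vol(\F)\dim V}{4\pi^2}\int_\RR h(1+t^2)t^2\,dt\\
&+\sum_{\{R\}\,\mathrm{nce}}\frac{\tr\chi(R)\,g(0)\log N(T_0)}{4|\E(R)|\sin^2(\theta_R/2)}
+\sum_{\{T\}\,\mathrm{lox}}\frac{\tr\chi(T)\,g(\log N(T))\log N(T_0)}{|\E(T)|\,|a(T)-a(T)^{-1}|^2}\\
&-\frac{h(1)\tr\smat(0)}4+\frac1{4\pi}\int_\RR h(1+t^2)\frac{\phi'}{\phi}(it)\,dt\\
&+\sum_{\{R\}\,\mathrm{ce}}\frac{\tr\chi(R)}{4|\mC(R)|\sin^2(\theta_R/2)}\left(g(0)\ell_R+\int_0^\infty\frac{g(x)\sinh x}{\cosh x-\cos\theta_R}\,dx\right)\\
&+\sum_{\alpha=1}^\kappa\frac{l_\alpha}{m_\alpha}\left(\frac{h(1)}4+g(0)\Big(\frac{\kappa_{\Lambda_\alpha}}2-\gamma_0\Big)-\frac1{2\pi}\int_\RR h(1+t^2)\frac{\Gamma'}{\Gamma}(1+it)\,dt\right)\\
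&+\sum_{\alpha=1}^\kappa\frac{g(0)}{m_\alpha}\sum_{j=l_\alpha+1}^{\dim V}\frac{|\Lambda_\alpha|}{2\pi}L(\Lambda_\alpha,\psi_{j\alpha}).
\end{align*}
All the sums and integrals displayed converge absolutely.
\end{thm}

The labels nce, lox and ce indicate sums over the non-cuspidal elliptic, loxodromic and cuspidal elliptic conjugacy classes of $\Gamma$. The rotation angle of $R$ is $\theta_R$. For cuspidal $R$, the number $\ell_R$ is defined by requiring the horoballs of height $A$ at the two ends of its axis to be at distance $2\log A+\ell_R$. Explicitly, if these ends are $\gamma\zeta_\alpha$ and $\gamma'\zeta_{\alpha'}$, then $\ell_R=2\log|c|$, where $c$ is the lower left entry of $B_\alpha\gamma^{-1}\gamma'B_{\alpha'}^{-1}$. Euler's constant is $\gamma_0$, and $\Gamma'/\Gamma$ is the digamma function. The lattice constants $\kappa_\Lambda$ and $L(\Lambda,\psi)$ are defined in Lemma~\ref{L:lattice}.

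\begin{rem}
This is \cite[Theorem 3.1]{Fri}, with the cuspidal elliptic constants made explicit for any number of cusps. We have corrected two misprints. The decay exponent printed there as $3/2-\epsilon$ must be $-3/2-\epsilon$, or the first integral may diverge. Also, the factor $|\Lambda_\alpha|/2\pi$ is missing there from the last line. The computation in \cite[\S5]{Fri} does produce it, in the form $|\Lambda_\alpha|\int_1^\infty k=|\Lambda_\alpha|g(0)/2\pi$.
\end{rem}

\subsection*{The Spectral Trace}
Define a positive measure on $[0,\infty)$ by
$$\mu_A(J)=\Tr\big(\Pi_A1_J(\Delta)\Pi_A\big)=\sum_j\ip{1_J(\Delta)F_j}{F_j}.$$
The next proposition is the heart of the proof.

\begin{prop}\label{P:measure}
For fixed $A$ we have $\mu_A([0,\lambda])=O(\lambda^{3/2})$ as $\lambda\to\infty$. For every $\mu_A$-integrable $h$,
\begin{equation}\label{E:mu}
\int h\,d\mu_A=\sum_mh(\lambda_m)\|\Pi_Ae_m\|^2+\int_0^\infty h(1+t^2)\rho_A(t)\,dt,
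\end{equation}
where
\begin{equation}\label{E:rho}
\rho_A(t)=\frac{\dim W}{\pi}\log A-\frac1{2\pi}\frac{\phi'}{\phi}(it)+\frac{A^{2it}\tr\smat(-it)-A^{-2it}\tr\smat(it)}{4\pi it}\ \ge\ 0.
\end{equation}
\end{prop}

\begin{proof}
Let $s>1$. Apply Lemma~\ref{L:green} to $p=F_j$ and $f=(\Delta-1+s^2)^{-1}F_j$. Here $w$ is square integrable, so $w'=-sw$ and $y=(1-s)w(a)$. The second formula in \eqref{E:green} becomes $X(s)w(a)=b_j/d_j$. The first then gives
\begin{equation}\label{E:krein}
\ip{(\Delta-1+s^2)^{-1}F_j}{F_j}=\frac1{d_j}-(s-1)\frac{\ip{X(s)^{-1}b_j}{b_j}}{d_j^2}.
\end{equation}
By \eqref{E:M}, the last terms, with their sign, add up to $\Phi(s)=\frac{s-1}{2s}\tr(X^{-1}M')$. Now $(s-1)M'=X'-M$ and $2sM(s)=X(s)-X(-s)$. So by \eqref{E:S},
\begin{equation}\label{E:Phi}
\Phi(s)=\frac1{2s}\frac{(\det X)'}{\det X}(s)-\frac{\tr\big(I+A^{-2s}\smat(s)\big)}{4s^2}.
\end{equation}
Subtract from \eqref{E:krein} its value at $s=2$, and sum over $j$. The integrand below has constant sign, so
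\begin{equation}\label{E:stieltjes}
G(s):=\int\Big(\frac1{\lambda-1+s^2}-\frac1{\lambda+3}\Big)d\mu_A(\lambda)=\sum_j\Big(\frac1{d_j(s)}-\frac1{d_j(2)}\Big)+\Phi(s)-\Phi(2).
\end{equation}
By Lemma~\ref{L:count}, the series converges to an even meromorphic function on $\CC$.

For $s>1$ we have $0\le-M'/2s\le M/(s^2-1)$, and hence $|\Phi(s)|\le\dim W/(s^2-1)$. Therefore, for $s\ge2$,
$$\frac{3\mu_A([0,s^2])}{10s^2}\le G(s)-G(2s)=\sum_j\frac{3s^2}{d_j(s)d_j(2s)}+O(1)=O(s),$$
again by Lemma~\ref{L:count}. This is the first assertion.

By analytic continuation, \eqref{E:stieltjes} holds for $\Re s>0$, $s\notin(0,1]$. In the variable $1-s^2$, the function $G$ is the Stieltjes transform of $\mu_A$. Its right side is meromorphic in $s$, so outside a discrete set of $\lambda$ it has continuous boundary values on both sides of the real axis. By Stieltjes inversion, $\mu_A$ has a density outside that set, equal to the jump divided by $2\pi i$. For $\lambda<1$ there is no jump. The points $1+t^2\pm i0$ correspond to $s=\mp it$, so the density with respect to $dt$ is
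$$\frac{it}{\pi}\big(\Phi(it)-\Phi(-it)\big).$$
This equals $\rho_A(t)$, by \eqref{E:Phi} and the identity $\phi(s)=(-A^{2s})^{\dim W}\det X(-s)/\det X(s)$. The rest of $\mu_A$ is carried by a discrete set. Its atoms are $\mu_A(\{\lambda\})=\sum_{\lambda_m=\lambda}\|\Pi_Ae_m\|^2$, by the definition of $\mu_A$.
\end{proof}

\begin{lem}\label{L:weyl}
Only finitely many $\lambda_m$ are less than $1$, and $\Pi_Ae_m=e_m$ whenever $\lambda_m\geq1$. For $x\ge1$,
$$\#\{m:\lambda_m\le x^2\}+\int_{-x}^x\Big|\frac{\phi'}{\phi}(it)\Big|\,dt=O(x^3).$$
\end{lem}

\begin{proof}
Let $f\ne0$ be a linear combination of the $e_m$ with $\lambda_m<1$, so that $D(f)<\|f\|^2$. If $w(a)=0$, then $\int_a^\infty|w'+w|^2\ge\int_a^\infty|w|^2$, and \eqref{E:split} gives $D(\Pi f)<\|\Pi f\|^2$. So $f$ is not orthogonal to all the $F_j$ with $\nu_j<1$. Hence there are at most $\dim W+\#\{j:\nu_j<1\}$ such $e_m$.

If $\lambda_m\ge1$, the equation $w''=(1-\lambda_m)w$ has no non-zero square integrable solution on a half-line, so $\Pi_Ae_m=e_m$. The estimate now follows from Proposition~\ref{P:measure} for one fixed $A$, since $\phi'/\phi$ is even and $\rho_A(t)+\frac1{2\pi}\frac{\phi'}{\phi}(it)$ is bounded.
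\end{proof}

\begin{lem}\label{L:spectral}
Let $h=h_1h_2$ with $h_1,h_2\in\T$. As $A\to\infty$,
\begin{multline*}
\int_{\F_A}\tr K(P,P)\,dv=g(0)\dim W\log A+\sum_mh(\lambda_m)\\
-\frac1{4\pi}\int_\RR h(1+t^2)\frac{\phi'}{\phi}(it)\,dt+\frac{h(1)\tr\smat(0)}4+o(1).
\end{multline*}
\end{lem}

\begin{proof}
By Lemma~\ref{L:kernel}, the operators $\Theta_Ah_1(\Delta)$ and $h_2(\Delta)\Theta_A$ are Hilbert--Schmidt, and $K$ is the composite of the continuous kernels of $h_1(\Delta)$ and $h_2(\Delta)$. So the left side is $\Tr(\Theta_Ah(\Delta)\Theta_A)$.

Fix $A_0>Y$. The operator $H=\Pi_{A_0}h(\Delta)\Pi_{A_0}$ is of trace class, because $\int|h|\,d\mu_{A_0}<\infty$. For $A\ge A_0$, the projections $\Pi_A-\Theta_A$ have range in $\Pi_{A_0}\hil$, and they tend strongly to $0$. Hence
$$\int h\,d\mu_A-\Tr(\Theta_Ah(\Delta)\Theta_A)=\Tr\big((\Pi_A-\Theta_A)H\big)\longrightarrow0.$$

Now let $A\to\infty$ in \eqref{E:mu}. The sum tends to $\sum h(\lambda_m)$ by Lemma~\ref{L:weyl}. The functions $(\tr\smat(\pm it)-\tr\smat(0))/t$ are bounded. By the Riemann--Lebesgue lemma, we may therefore replace $\smat(\pm it)$ by $\smat(0)$ in the last term of \eqref{E:rho}. That term then contributes
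\[
\tr\smat(0)\int_0^\infty h(1+t^2)\frac{\sin 2at}{2\pi t}\,dt=\frac{\tr\smat(0)}4\int_{-2a}^{2a}g(x)\,dx\longrightarrow\frac{h(1)\tr\smat(0)}4.\qedhere
\]
\end{proof}

\section{The Explicit Trace}\label{S:explicit}

Let $h\in\T$, with $g$ supported in $[-x_0,x_0]$, and let $A>Ye^{x_0}$. Grouping the locally finite sum \eqref{E:k} by conjugacy classes gives
\begin{equation}\label{E:classes}
\int_{\F_A}\tr K(P,P)\,dv=\sum_{\{\gamma\}}\tr\chi(\gamma)\,I(\gamma),\qquad I(\gamma)=\int_{\mC(\gamma)\backslash\HH_A}k(\cosh d(P,\gamma P))\,dv.
\end{equation}
By \eqref{E:thin}, the integrand vanishes on the horoballs of height $A$ at the cusps not fixed by $\gamma$. In computing $I(\gamma)$ we therefore remove only the horoballs at the cusps that $\gamma$ fixes.

For the identity, \eqref{E:k} gives
\begin{equation}\label{E:id}
I(1)=-\frac{g''(0)}{2\pi}\vol(\F_A)=\frac{\vol(\F)}{4\pi^2}\int_\RR h(1+t^2)t^2\,dt+o(1).
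\end{equation}

Next let $\gamma$ be elliptic or loxodromic, with eigenvalues $\xi^{\pm1}$, $|\xi|\ge1$. Put $\sigma=\log|\xi|^2$ and $c=|\xi-\xi^{-1}|^2$. For an elliptic element, $\sigma=0$ and $c=4\sin^2(\theta_\gamma/2)$. In coordinates where $\gamma$ is diagonal, $\cosh d(P,\gamma P)=\cosh\sigma+c|z|^2/2r^2$. Taking this as the variable of integration, we find for fixed $r$ and $x\ge\sigma$ that
\begin{equation}\label{E:slice}
\int_{\{z\,:\,d(P,\gamma P)\ge x\}}k(\cosh d(P,\gamma P))\,d^2z=\frac{2\pi r^2}{c}\int_{\cosh x}^\infty k(y)\,dy=\frac{r^2g(x)}c.
\end{equation}

If $\gamma$ is loxodromic or non-cuspidal elliptic, it fixes no cusp. The slab $1\le r<N(T_0)$ is a fundamental domain for $\langle T_0\rangle$. So (G3) and \eqref{E:slice} with $x=\sigma$ give
\begin{equation}\label{E:lox}
I(\gamma)=\frac{g(\sigma)\log N(T_0)}{c\,|\E(\gamma)|}.
\end{equation}

\subsection*{The Cuspidal Elliptic Elements}
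Let $\gamma=R$ be cuspidal elliptic. Its centralizer preserves its axis, and so is finite by (G1). We must remove horoballs at $0$ and $\infty$. After a dilation, they are $\{r>A'\}$ and its mirror image in the unit hemisphere, where $2\log A'=2\log A+\ell_R$. The reflection commutes with $R$. Hence $|\mC(R)|\,I(R)$ is twice the integral over the region $|z|^2+r^2\ge1$, $r\le A'$.

For $1\le r\le A'$ we use \eqref{E:slice} with $x=0$. For $r<1$, the condition $|z|^2\ge1-r^2$ means $d(P,RP)\ge x$, where $\cosh x-\cos\theta_R=c/2r^2$. Thus $-2\,dr/r=\sinh x\,dx/(\cosh x-\cos\theta_R)$, and we obtain
\begin{equation}\label{E:ce}
I(R)=\frac1{c\,|\mC(R)|}\left(g(0)(2\log A+\ell_R)+\int_0^\infty\frac{g(x)\sinh x}{\cosh x-\cos\theta_R}\,dx\right).
\end{equation}

\section{The Parabolic Elements}\label{S:par}

\subsection*{Lattice Sums}
For a unitary character $\psi$ of a lattice $\Lambda\subset\CC$, put
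$$Z_\psi(x)=\sum_{\mu\in\Lambda,\ 0<|\mu|^2\le x}\frac{\psi(\mu)}{|\mu|^2}.$$

\begin{lem}\label{L:lattice}
There are constants $\kappa_\Lambda$ and $L(\Lambda,\psi)$ such that, for all $x>0$,
$$Z_\psi(x)=O(x^{-1/2})+\begin{cases}\pi|\Lambda|^{-1}(\log x+\kappa_\Lambda),&\psi=1,\\ L(\Lambda,\psi),&\psi\ne1.\end{cases}$$
\end{lem}

\begin{proof}
We may assume $x\ge1$. Let $n(x)=\sum_{0<|\mu|^2\le x}\psi(\mu)$. If $\psi=1$, then $n(x)=\pi x/|\Lambda|+O(\sqrt x)$. Otherwise choose $\mu_0$ with $\psi(\mu_0)\ne1$. Translating the range of summation by $\mu_0$ multiplies the sum by $\psi(\mu_0)$, but changes only $O(\sqrt x)$ terms. Hence $n(x)=O(\sqrt x)$. In both cases the lemma follows from $Z_\psi(x)=n(x)/x+\int_0^xn(y)y^{-2}dy$.
\end{proof}

\subsection*{Evaluation of the Parabolic Integral}
Each parabolic element fixes exactly one cusp. So the parabolic part of \eqref{E:classes} unfolds to the regions $\Gamma_\alpha\backslash\{r\le A\}$, whose cross-sections have area $|\Lambda_\alpha|/m_\alpha$. It equals $\sum_\alpha m_\alpha^{-1}\sum_jJ(\psi_{j\alpha})$, where
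$$J(\psi)=|\Lambda|\sum_{\mu\ne0}\psi(\mu)\int_0^Ak\Big(1+\frac{|\mu|^2}{2r^2}\Big)\frac{dr}{r^3}=-\frac{|\Lambda|}{2\pi}\int_0^\infty g'(x)\,Z_\psi\Big(4A^2\sinh^2\frac x2\Big)dx.$$
Here we substituted $\cosh x=1+|\mu|^2/2r^2$ in each term. The error in Lemma~\ref{L:lattice} contributes $O(1/A)$, since $g'(x)/\sinh\frac x2$ is integrable. Thus
\begin{equation}\label{E:par1}
J(\psi)=\frac{|\Lambda|}{2\pi}\,g(0)L(\Lambda,\psi)+o(1)\qquad(\psi\ne1).
\end{equation}
For $\psi=1$, write $\log(2\sinh\frac x2)=\frac x2+\log(1-e^{-x})$ and integrate by parts. This gives
\begin{equation}\label{E:par2}
J(1)=g(0)\Big(\log A+\frac{\kappa_\Lambda}2\Big)+\frac{h(1)}4-\int_0^\infty\frac{g(0)-g(x)}{e^x-1}\,dx+o(1).
\end{equation}
Finally, Gauss's formula $\frac{\Gamma'}{\Gamma}(1+it)+\gamma_0=\int_0^\infty\frac{1-e^{-itx}}{e^x-1}dx$ shows that
\begin{equation}\label{E:par3}
\int_0^\infty\frac{g(0)-g(x)}{e^x-1}\,dx=\gamma_0\,g(0)+\frac1{2\pi}\int_\RR h(1+t^2)\frac{\Gamma'}{\Gamma}(1+it)\,dt.
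\end{equation}

\subsection*{Completion of the Proof of Theorem~\ref{T:main}}
Suppose first that $h$ is a product of two functions in $\T$. Lemma~\ref{L:spectral} on one side, and \eqref{E:classes}--\eqref{E:par3} on the other, express the same integral in the form $C_1\log A+C_0+o(1)$. The two values of $C_0$ must agree, and this is the trace formula.

Now let $h$ be as in the theorem. Shifting the contour gives $g(x)=O(e^{-(1+\delta/2)|x|})$. Choose an even $\eta\in C_c^\infty(\RR)$ with $\eta(0)=\int\eta=1$. Put $\eta_n(x)=n\eta(nx)$ and $g_n=(\eta(\cdot/n)g)*\eta_n*\eta_n$. The corresponding $h_n$ is a product of two functions in $\T$. With $\hat\eta(t)=\int\eta(x)e^{itx}dx$, we have
$$h_n(1+t^2)=\frac{\hat\eta(t/n)^2}{2\pi}\int_\RR h\big(1+(t-y/n)^2\big)\,\hat\eta(y)\,dy,\qquad|\Im t|\le1.$$
So $g_n\to g$ pointwise on $\RR$ and $h_n\to h$ pointwise on $[0,\infty)$. Moreover, uniformly in $n$,
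$$g_n(x)=O(e^{-(1+\delta/2)|x|}),\qquad h_n(1+t^2)=O((1+|t|)^{-3-\eps})\qquad(x,t\in\RR).$$

We pass to the limit by dominated convergence. For the eigenvalues and the scattering integral this is justified by Lemma~\ref{L:weyl}. The only other term that needs comment is the loxodromic sum. A complete geodesic is not contained in a union of disjoint horoballs, so every loxodromic axis meets $\HH_Y$. By (G2), each class with $\log N(T)\le x$ therefore has a representative that moves a fixed base point by at most $x+C$. Comparing volumes, there are $O(e^{2x})$ such elements. The terms of the sum are $O(N(T)^{-2-\delta/2}\log N(T))$ uniformly in $n$, and so they are dominated by a convergent series. \qed

\section{The Selberg Zeta-Function}\label{S:zeta}

For $\Re s>1$, the Selberg zeta-function $Z(s)=Z(s,\Gamma,\chi)$ is determined by $Z(+\infty)=1$ and
$$\frac{Z'}{Z}(s)=\sum_{\{T\}\,\mathrm{lox}}\frac{\tr\chi(T)\log N(T_0)}{|\E(T)|\,|a(T)-a(T)^{-1}|^2}\,N(T)^{-s}.$$
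Its Euler product, which we do not need, is given in \cite[\S6]{Fri}. There the continuation is studied for one cusp, separately for each value of $m_\alpha$. For $m_\alpha=6$ it is conjectured that some power of $Z$ is meromorphic (see also \cite[\S2]{BS}). One identity handles all cases at once.

\begin{lem}\label{L:integer}
For $n\in\ZZ$ let $q(n)=\sum_\alpha\dim\{v\in V:\chi(\gamma)v=\omega(\gamma)^nv\text{ for all }\gamma\in\Gamma_\alpha\}$. Then
$$\sum_\alpha\frac{l_\alpha}{m_\alpha}+\sum_{\{R\}\,\mathrm{ce}}\frac{2\tr\chi(R)\cos n\theta_R}{4|\mC(R)|\sin^2(\theta_R/2)}=q(n).$$
\end{lem}

The case $n=0$ was found in \cite[\S5]{Fri} by means of spectral theory.

\begin{proof}
Consider pairs $(R,\zeta)$, where $R\in\Gamma$ is elliptic and fixes the cusp $\zeta$. Let $\omega$ be the rotation factor of $R$ at $\zeta$, as in (G1). We sum $\omega^{-n}|1-\omega|^{-2}\tr\chi(R)$ over the $\Gamma$-orbits of pairs, dividing each term by the order of the stabilizer of the pair. At the two ends of the axis of $R$, the values of $\omega$ are $e^{\pm i\theta_R}$. So grouping by $R$ gives the second sum in the lemma.

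Now group by $\zeta$. The group $\Gamma'_\alpha$ acts freely by conjugation on the elliptic elements of $\Gamma_\alpha$. Hence the contribution of $\zeta_\alpha$ is $1/m_\alpha$ times the sum over $\Gamma'_\alpha$-classes. Choose $R_\omega\in\Gamma_\alpha$ with rotation factor $\omega$. For $\omega\neq1$, the classes with this factor are those of $\mu R_\omega$, with $\mu\in\Lambda_\alpha/(1-\omega)\Lambda_\alpha$. There are $|1-\omega|^2$ of them. The mean of $\tr\chi(\mu R_\omega)$ over these classes equals its mean over all of $\Lambda_\alpha$. That mean is the trace of $\chi(R_\omega)$ on the space $V'_\alpha$ of $\Gamma'_\alpha$-invariant vectors. Since $l_\alpha=\dim V'_\alpha$, the left side of the lemma equals
$$\sum_\alpha\frac1{m_\alpha}\sum_{\omega^{m_\alpha}=1}\omega^{-n}\tr\big(\chi(R_\omega)|_{V'_\alpha}\big).$$
This is $q(n)$, by orthogonality of the characters of $\Gamma_\alpha/\Gamma'_\alpha$.
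\end{proof}

\begin{thm}\label{T:zeta}
The function $Z(s,\Gamma,\chi)$ continues meromorphically to $\CC$.
\end{thm}

\begin{proof}
For $\Re s>1$, apply Theorem~\ref{T:main} to
$$h_s(1+t^2)=\frac{2s}{s^2+t^2}-\frac{2s}{4+t^2},\qquad g_s(x)=e^{-s|x|}-\frac s2e^{-2|x|}.$$
Closing the contour in the lower half-plane gives
\begin{equation}\label{E:digamma}
\frac1{2\pi}\int_\RR\frac{2s}{s^2+t^2}\frac{\Gamma'}{\Gamma}(1+it)\,dt=\frac{\Gamma'}{\Gamma}(1+s).
\end{equation}
For $\Re s>0$ put $\Psi(s)=-\frac1{4\pi}\int_\RR h_s(1+t^2)\frac{\phi'}{\phi}(it)\,dt$. Up to a polynomial in $s$, we obtain
\begin{multline*}
\frac{Z'}{Z}(s)=\sum_mh_s(\lambda_m)+\Psi(s)+\frac{\tr\smat(0)}{2s}+\sum_\alpha\frac{l_\alpha}{m_\alpha}\Big(\frac{\Gamma'}{\Gamma}(1+s)-\frac1{2s}\Big)\\
-\sum_{\{R\}\,\mathrm{ce}}\frac{\tr\chi(R)}{4|\mC(R)|\sin^2(\theta_R/2)}\int_0^\infty\frac{e^{-sx}\sinh x}{\cosh x-\cos\theta_R}\,dx.
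\end{multline*}
It suffices to show that the right side continues to $\CC$ with simple poles and integral residues.

For the sum over the eigenvalues this is clear from Lemma~\ref{L:weyl}. The function $\phi'/\phi$ is even and holomorphic near $i\RR$. Deforming the contour therefore continues $\Psi$ across $i\RR$, and for $\Re s<0$ the continuation is $-\Psi(-s)-\frac{\phi'}{\phi}(s)$. This too has simple poles with integral residues.

For the remaining terms we use the Poisson kernel
$$\frac{\sinh x}{\cosh x-\cos\theta}=1+2\sum_{n\ge1}e^{-nx}\cos n\theta.$$
For $\cos\theta\neq1$, the sum of the terms with $n\ge n_0$ is $O(e^{-n_0x})$ on $(0,\infty)$. So the Laplace transform is meromorphic, with simple poles of residue $1$ at $0$ and $2\cos n\theta$ at $-n$. The function $\frac{\Gamma'}{\Gamma}(1+s)$ has residue $-1$ at each negative integer. By Lemma~\ref{L:integer}, the remaining terms have total residue $-q(n)$ at $s=-n$ for $n\ge1$, and $\frac12(\tr\smat(0)-q(0))$ at $s=0$. The last number is an integer, because $\smat(0)^2=I$ and $q(0)=\dim W$.
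\end{proof}

\begin{rem}\label{R:sign}
In \cite[\S6]{Fri} the integral \eqref{E:digamma} is evaluated as
$$\frac{\Gamma'}{\Gamma}(1-s)+\sum_{k\ge1}\Big(\frac1{s+k}+\frac1{s-k}\Big).$$
The sum should be subtracted: as printed, the expression has poles at $s=1,2,\dots$, where the integral is holomorphic. The error shifts the residue at each negative integer by $2l_\alpha/m_\alpha$. For $\Gamma=\PSL(2,\ZZ[e^{2\pi i/3}])$ and trivial $\chi$, the residues $-\frac13$ and $\frac23$ obtained there should be $-1$ and $0$. These are the values of $-q(n)$ for $3\mid n$ and $3\nmid n$.
\end{rem}

\end{document}
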